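\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\dueto}[1]{\textup{\textbf{(#1) }}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\digit}{\operatorname{digit}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A quantitative converse to the prime power congruences for Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Extending work of Andrews, Sellers and Garvan, Straub proved that the numbers
  $\xi_{r,s}(n)$ defined by
  \begin{equation*}
    \sum_{n \geq 0} \xi_{r,s}(n) q^n
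    = (1-q)^s \sum_{n \geq 0} \prod_{j=1}^n (1 - (1-q)^{rj})
  \end{equation*}
  satisfy $\xi_{r,s}(p^\lambda m - j) \equiv 0$ modulo $p^\lambda$ for all $j$
  in an explicit range $1 \leq j \leq J$. We show that this range is optimal in
  a strong sense. For every prime $p$, every $r$ prime to $p$ and every $s$, the
  congruence with $j = J+1$ and $\lambda = 2$ fails for at least
  $X^{2/3 - o(1)}$ of the integers $m \leq X$. We also find that the Fishburn
  numbers $\xi_{1,0}(n)$ take each parity at least $X^{2/3 - o(1)}$ times for
  $n \leq X$.
\end{abstract}

\section{Introduction and main results}

The Fishburn numbers $\xi(n) = 1, 1, 2, 5, 15, 53, \ldots$ count the unlabeled
interval orders on $n$ points \cite{bcdk}. They are the coefficients of
$F(1-q)$, where
\begin{equation*}
  F(q) = \sum_{n \geq 0} (1-q)(1-q^2) \cdots (1-q^n)
\end{equation*}
is the series of Kontsevich and Zagier \cite{zagier}. For integers $r \neq 0$
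and $s$, put
\begin{equation*}
  \sum_{n \geq 0} \xi_{r,s}(n) q^n = (1-q)^s F((1-q)^r),
\end{equation*}
so that $\xi(n) = \xi_{1,0}(n)$. These numbers satisfy congruences modulo prime
powers on certain arithmetic progressions. In this note, we study how often
such a congruence fails just outside of the range in which it is known.

Let $p$ be a prime not dividing $r$. Let $S(p,r,s) \subseteq \{0,1,\ldots,p-1\}$
be the set of residues modulo $p$ of the numbers $s + \frac12 r n(3n-1)$,
$n \in \Z$. For $p \geq 5$, let $S^*(p,r,s)$ be this set with the residue of
$s - r/24$ removed. For $p \leq 3$, the set $S(p,r,s)$ contains all residues, and
we let $S^*(p,r,s) = S(p,r,s)$. Writing $\digit_k(v;p)$ for the coefficient of
$p^k$ in the $p$-adic expansion of $v$, we define
\begin{equation*}
  J(p,r,s) = \begin{cases}
    p - 1 - \max S^*(p,r,s), & \text{if $p \geq 5$, $\digit_1(s - r/24;p) \neq p-1$,}\\
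    p - 1 - \max S(p,r,s), & \text{otherwise.}
  \end{cases}
\end{equation*}

\begin{theorem}
  \dueto{Straub, \cite{straub}}\label{thm:straub}Let $p$ be a prime and
  $p \nmid r$. If $1 \leq j \leq J(p,r,s)$, then
  \begin{equation}
    \xi_{r,s}(p^\lambda m - j) \equiv 0 \pmod{p^\lambda} \label{eq:straub}
  \end{equation}
  for all $m, \lambda \geq 1$.
\end{theorem}

The case $\lambda = 1$ goes back to Andrews and Sellers \cite{as} and to Garvan
\cite{garvan}. Other proofs, and extensions to other series, appear in
\cite{ak}, \cite{gkr}, \cite{akl} and \cite{torus}. All of these papers give
sufficient conditions for a congruence. In the other direction, Straub gave
three triples $(p,r,s)$ for which his condition on $\digit_1$ cannot be dropped,
and he conjectured that his list of congruences for $\xi(n)$ is complete.
Guerzhoy, Kent and Rolen \cite{gkr} expressed $\xi(n)$ as a $p$-adic integral and
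asked for a converse to the congruences. As they point out, the difficulty is
that an integral can be divisible by $p$ when its integrand is not.

We prove a converse with a lower bound for the number of failures. Call a set
$\mathcal{M}$ of nonnegative integers \emph{abundant} if there is a constant $C$
such that
\begin{equation*}
  \# \{ m \in \mathcal{M} : m \leq X \}
  \geq X^{2/3} \exp \bigl( - C \sqrt{\log X \log \log X} \bigr)
\end{equation*}
for all sufficiently large $X$. For comparison, the classical bounds of this
kind for the partition function have exponent $1/2$; see \cite{ahlgren}, and
\cite{wang} for recent work on its parity. For the Fishburn numbers themselves,
our result reads as follows.

\begin{theorem}
  \label{thm:fish}Let $p$ be a prime, $j = J(p,1,0) + 1$, $\lambda \geq 1$ and
  $c \in \Z$. Then
  \begin{equation*}
    \xi(p^\lambda m - j) \not\equiv c \pmod p
  \end{equation*}
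  for an abundant set of $m$. In particular, the set of $n$ for which $\xi(n)$
  is odd and the set of $n$ for which $\xi(n)$ is even are both abundant.
\end{theorem}

\begin{example}
  For $p = 5, 7, 11, 13, 23$, we have $J(p,1,0) = 2, 1, 3, 0, 5$. Hence, for
  each $\lambda$, each of
  \begin{equation*}
    \xi(5^\lambda m - 3), \quad \xi(7^\lambda m - 2), \quad \xi(11^\lambda m - 4),
    \quad \xi(13^\lambda m - 1), \quad \xi(23^\lambda m - 6)
  \end{equation*}
  is coprime to the respective prime for at least $X^{2/3 - o(1)}$ values
  $m \leq X$.
\end{example}

Theorem~\ref{thm:fish} is a special case of our main result.

\begin{theorem}
  \label{thm:main}Let $p$ be a prime, $p \nmid r$, and $1 \leq j \leq p$. Suppose
  that exactly one element of $S^*(p,r,s)$ is greater than or equal to $p - j$.
  Then, for every $\lambda \geq 1$ and every periodic sequence of integers $c(m)$,
  \begin{equation*}
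    \xi_{r,s}(p^\lambda m - j) \not\equiv c(m) \pmod p
  \end{equation*}
  for an abundant set of $m$.
\end{theorem}

The hypothesis always holds for $j = p - \max S^*(p,r,s)$, and it may hold for
further values. For $\xi(n)$, it holds for $j = 3, 4$ if $p = 5$, and for
$j = 2,3,4,5$ if $p = 7$. From Theorem~\ref{thm:main} we deduce that the range in
Theorem~\ref{thm:straub}, including the condition on $\digit_1$, is optimal for
every triple $(p,r,s)$.

\begin{theorem}
  \label{thm:converse}Let $p$ be a prime, $p \nmid r$, and $j = J(p,r,s) + 1$.
  Then
  \begin{equation*}
    \xi_{r,s}(p^2 m - j) \not\equiv 0 \pmod{p^2}
  \end{equation*}
  for an abundant set of $m$.
\end{theorem}

Thus the congruences obey a dichotomy. Suppose that \eqref{eq:straub} holds for
$\lambda = 2$ and $j = 1, \ldots, k$, apart from $O(X^{2/3 - \varepsilon})$
exceptions $m \leq X$, for some $\varepsilon > 0$. Then it holds for these $j$
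without any exception, and for all $\lambda$.

\begin{example}
  For the three triples considered in \cite{straub}, the proof of
  Theorem~\ref{thm:converse} gives
  \begin{align*}
    \xi_{-1,0}(25 m - 1) &\equiv -5 \, \xi_{-1,-1}(m-1) \pmod{25},\\
    \xi_{23,0}(25 m - 2) &\equiv 5 \, \xi_{23,0}(m-1) \pmod{25},\\
    \xi_{23,0}(49 m - 3) &\equiv -7 \, \xi_{23,0}(m-1) \pmod{49}.
  \end{align*}
  For $m = 1$, we recover the residues $20$, $5$ and $42$ computed there. Each
  left-hand side is always divisible by the relevant prime, and it is divisible
  by it exactly once for an abundant set of $m$.
\end{example}

The idea of the proof is to construct linear combinations of the numbers
$\xi_{r,s}(n)$ for which the $p$-adic integral reduces to a single term. Divide
the digits of $n$ into three parts of equal length. By summing over the lowest
part, we fix the lowest third of the digits of the variable of integration $x$.
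A short difference operator then removes the highest third of the digits of
$x$. The middle third is determined by a digit sum argument, as in casting out
nines. This argument works for any choice of nearly all digits in the upper two
parts of $n$, which accounts for the exponent $2/3$. We keep the digit sum small
by leaving gaps between blocks of digits, a device familiar from Behrend's
construction of progression-free sets \cite{behrend}.

\section{Preliminaries}

Throughout, $p$ is a prime, $p \nmid r$, $\chi = \left( \frac{12}{\cdot} \right)$,
and
\begin{equation*}
  y(x) = s + r \, \frac{x^2 - 1}{24}.
\end{equation*}
We have $y(x) \in \Z_p$ if $x \in \Z_p^\times$, and for all $x \in \Z_p$ if
$p \geq 5$. Since $y(6n-1) = s + \frac12 rn(3n-1)$, the set $S^*(p,r,s)$ consists
of the residues of $y(x)$ with $x \in \Z_p^\times$. We will often use
\begin{equation}
  y(x + 12 z) = y(x) + r x z + 6 r z^2, \label{eq:taylor}
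\end{equation}
as well as Lucas' theorem: for $v \in \Z_p$ and $n \geq 0$,
\begin{equation*}
  \binom{v}{n} \equiv \prod_{k \geq 0} \binom{\digit_k(v;p)}{\digit_k(n;p)} \pmod p.
\end{equation*}

Recall that $\Z_p$-valued measures $\mu$ on $\Z_p$ correspond bijectively to the
power series $\int u^x \, d\mu(x) \in \Z_p[[u-1]]$; see \cite[Chapter~4]{lang}.
Multiplying the series by $u^k$ translates the measure by $k$, and replacing $u$
with $u^k$ pushes it forward under $x \mapsto kx$. From now on, $\mu$ is the
measure which corresponds to the rational function
\begin{equation*}
  H(u) = \sum_{x \geq 0} \chi(x) u^x = \frac{u - u^3}{1 - u^2 + u^4}.
\end{equation*}
Its denominator equals $1$ at $u = 1$, so that $H(u) \in \Z[[u-1]]$.

\begin{lemma}
  \label{lem:mu}Let $g \colon \Z_p \to \Q_p$ be continuous.
  \begin{enumerate}
    \item[\textup{(a)}] We have $\int g(-x) \, d\mu = - \int g(x) \, d\mu$.
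    \item[\textup{(b)}] If $T$ is a positive multiple of $12$, then
    \begin{equation*}
      \int (g(x) - g(x+T)) \, d\mu = \sum_{0 \leq x < T} \chi(x) g(x).
    \end{equation*}
    \item[\textup{(c)}] If $p \leq 3$, then $\mu$ is supported on $\Z_p^\times$.
    \item[\textup{(d)}] If $p \geq 5$, then
    $\int_{p\Z_p} g(x) \, d\mu = \chi(p) \int g(px) \, d\mu$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Parts (a) and (b) restate the identities $H(1/u) = -H(u)$ and
  $(1 - u^T) H(u) = \sum_{0 \leq x < T} \chi(x) u^x$. For $p = 2$, part (c) holds
  because $H(u)$ is $u$ times an element of $\Z[[u^2 - 1]]$. For $p = 3$, it
  follows from $H(u) = (u - u^5)/(1 + u^6)$.

  For (d), write $H(u) = \sum_{i=0}^{p-1} u^i H_i(u^p)$ with
  $H_i(u) = \sum_{z \geq 0} \chi(i + pz) u^z$. The coefficients of $H_i$ have
  period $12$ and mean zero. Hence $H_i$ is an integer polynomial divided by
  $1 + u + \cdots + u^{11}$, and it lies in $\Z_p[[u-1]]$. The restriction of
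  $\mu$ to $p\Z_p$ therefore corresponds to $H_0(u^p) = \chi(p) H(u^p)$.
\end{proof}

The next formula is, in essence, due to Guerzhoy, Kent and Rolen
\cite[Section~2]{gkr}.

\begin{lemma}
  \label{lem:int}For all $n \geq 0$,
  \begin{equation*}
    (-1)^n \xi_{r,s}(n) = - \frac12 \int x \binom{y(x)}{n} \, d\mu(x).
  \end{equation*}
\end{lemma}

\begin{proof}
  Zagier \cite{zagier} proved the identity of formal power series
  \begin{equation*}
    e^{-t/24} F(e^{-t})
    = - \frac12 \sum_{k \geq 0} \frac{L(-2k-1,\chi)}{k!} \left( - \frac{t}{24} \right)^k.
  \end{equation*}
  The standard expansion $H(e^t) = \sum_k L(-k,\chi) t^k / k!$ shows that
  $\int x^k \, d\mu = L(-k,\chi)$. Hence
  $e^{-st} F(e^{-rt}) = -\frac12 \int x e^{-t y(x)} \, d\mu$, coefficient by
  coefficient. Now substitute $e^{-t} = 1 - q$.
\end{proof}

By Lucas' theorem, the functions $v \mapsto \binom{v}{n}$, $n \geq 0$, form a
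basis of the space of locally constant functions $\Z_p \to \F_p$. Let $\Xi$ be the
$\F_p$-linear form on this space which sends $\binom{v}{n}$ to the residue of
$(-1)^n \xi_{r,s}(n)$.

\section{Proofs}

We begin by reducing certain values of $\Xi$ to finite sums.

\begin{lemma}
  \label{lem:diff}Let $B > 1$ be a power of $p$, and let $a$ be an integer
  coprime to $6p$. Put $U = a + 12 B \Z_p$. If $\phi \colon \Z_p \to \F_p$ has
  period $B^3$ and vanishes outside of $y(a) + B\Z_p$, then
  \begin{equation*}
    \Xi \bigl( \phi(v) - \phi(v + r a B^2) \bigr)
    = - a \sum_{\substack{0 \leq x < 12 B^2 \\ x \in U}} \chi(x) \phi(y(x)).
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $\Z_p^\times$ as a disjoint union $\Omega \cup (-\Omega)$ with
  $a \in \Omega$, where $\Omega$ is a union of classes modulo $p$ if $p$ is odd,
  and $\Omega = a + 4\Z_2$ if $p = 2$. In Lemma~\ref{lem:int}, the sets $\Omega$
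  and $-\Omega$ contribute equally, by Lemma~\ref{lem:mu}(a). The set $p\Z_p$
  contributes a multiple of $p$ if $p \geq 5$, and nothing if $p \leq 3$. Hence,
  by linearity,
  \begin{equation*}
    \Xi(\psi) = - \int_\Omega x \, \psi(y(x)) \, d\mu
  \end{equation*}
  in $\F_p$, for every locally constant $\psi$. For $x \in \Omega$, the number
  $(x+a)/2$ is a $p$-adic unit, and
  \begin{equation*}
    y(x) - y(a) = r \cdot \frac{x-a}{12} \cdot \frac{x+a}{2}.
  \end{equation*}
  So $y(x) \equiv y(a)$ modulo $B$ if and only if $x \in U$. Consequently,
  $\Xi(\psi) = -a \int_U \psi(y(x)) \, d\mu$ whenever $\psi$ vanishes outside of
  $y(a) + B\Z_p$.

  For $x \in U$, equation \eqref{eq:taylor} gives
  $y(x + 12B^2) \equiv y(x) + raB^2$ modulo $B^3$. Moreover, $U$ is invariant
  under translation by $12B^2$. The claim follows from Lemma~\ref{lem:mu}(b) with
  $T = 12B^2$, applied to a lift of the function which equals $\phi(y(x))$ on $U$
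  and $0$ elsewhere.
\end{proof}

In the next three lemmas, we assume that $p - 1 \in S^*(p,r,s)$, and we fix
$\lambda \geq 1$. Then $1 - 24(s+1)/r$ is the square of a $p$-adic unit. Indeed,
it is a nonzero square modulo $p$ if $p \geq 5$, and it is congruent to $1$ modulo
$24\Z_p$ if $p \leq 3$. Hence there is an integer $x_0$, coprime to $6p$, such that
$y(x_0) \equiv -1$ modulo $p^\lambda$.

Let $\ell$ be a sufficiently large integer; implied constants do not depend on
$\ell$. Let $d$ be the least integer coprime to $6$ with $d \geq \ell \log \ell$,
let $G$ be the least power of $p$ with $G \geq \ell^2$, and put
\begin{equation*}
  b = p^d, \qquad B = b^\ell, \qquad P = B^2 b^2, \qquad R = \frac{b-1}{p-1}.
\end{equation*}
Note that $b$ eventually exceeds every fixed power of $\ell$. Since $d$ is coprime
to $6$, the number $R = 1 + p + \cdots + p^{d-1}$ is congruent to $1$ or to $d$
modulo each of $2$ and $3$. It is therefore coprime to $6p$. Choose
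$1 \leq M \leq 12 p^\lambda$ with $MR \equiv x_0$ modulo $12p^\lambda$, and put
\begin{equation*}
  a = MR, \qquad h = |r| a.
\end{equation*}
Then $a$ is coprime to $6p$, both $a$ and $h$ are $O(b)$, and \eqref{eq:taylor}
shows that $y(a) \equiv -1$ modulo $p^\lambda$. Finally, with $\sigma$ the sign of
$r$, put
\begin{equation*}
  z_* = (p-1)(b + b^2 + \cdots + b^{\ell-1} - \sigma \ell), \quad
  x_* = a + 12 B z_*, \quad y_* = y(x_*) + hB^2.
\end{equation*}
We have $0 < z_* < B$, and so $0 < x_* < 12B^2$. The point $x_*$ is chosen so that
most digits of $y_*$ between $B$ and $B^3$ equal $p-1$.

\begin{lemma}
  \label{lem:digits}Write $y_* = \sum_{i \geq 0} \beta_i b^i$ in $\Z_p$, with
  $0 \leq \beta_i < b$. Then
  \begin{align*}
    \beta_i &= b - 1 && \text{for $\ell + 2 \leq i < 2\ell$,}\\
    b - G \leq \beta_i &< b - \ell && \text{for $2\ell + 2 \leq i < 3\ell$.}
  \end{align*}
\end{lemma}

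\begin{proof}
  By \eqref{eq:taylor}, $y_* = y(a) + r a z_* B + (6 r z_*^2 + h) B^2$. Since
  $(p-1) a = M(b-1)$, we have
  \begin{equation*}
    r a z_* = rMB - w, \qquad w = rMb + |r| M \ell (b-1).
  \end{equation*}
  Here $w > 0$ and $w = O(\ell b)$. On the other hand, modulo $B$,
  \begin{equation*}
    6 r z_*^2 \equiv 6r(p-1)^2 \ell^2 - \sum_{i=1}^{\ell-1} e_i b^i, \qquad
    e_i = 6 |r| (p-1)^2 (2\ell - \sigma(i-1)),
  \end{equation*}
  and $\ell < e_i < G$. Therefore,
  \begin{equation*}
    y_* \equiv y(a) - wB + B^2 \Bigl( E - \sum_{i=1}^{\ell-1} e_i b^i \Bigr)
    \pmod{B^3}
  \end{equation*}
  with an integer $E = O(b)$. As $y(a)$ is an integer of size $O(b^2)$, we have
  $-b^{\ell+2} < y(a) - wB < 0$, which gives the first claim. For
  $2 \leq i < \ell$, the terms which precede $-e_i b^{2\ell+i}$ add up to
  $O(G b^{2\ell+i-1})$, which is less than $b^{2\ell+i}$ in absolute value. Hence
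  $\beta_{2\ell+i}$ is $b - e_i$ or $b - e_i - 1$, and the second claim follows.
\end{proof}

Consider the set of digit positions
\begin{equation*}
  A = \{ id + k : \ell + 2 \leq i < 2\ell, \ 1 \leq p^k < b/G \},
\end{equation*}
for which $p^{|A|} = (b/G)^{\ell-2}$. By Lemma~\ref{lem:digits},
$\digit_k(y_*;p) = p-1$ for all $k \in A$. Let $V$ be the set of $v \in \Z_p$ such
that $\digit_k(v;p) = \digit_k(y_*;p)$ for all $k \notin A$ with $p^k < P$.
Although $V$ leaves almost all digits between $B$ and $B^2$ free, it singles out
one term of the sum in Lemma~\ref{lem:diff}.

\begin{lemma}
  \label{lem:isolate}If an integer $x \in a + 12B\Z_p$ satisfies
  $0 \leq x < 12B^2$ and $y(x) + hB^2 \in V$, then $x = x_*$.
\end{lemma}

\begin{proof}
  The digits of $y_*$ in the positions $A$ are maximal. Hence
  \begin{equation*}
    y(x) \equiv y(x_*) - Bu \pmod P, \qquad
    u = \sum_{i=2}^{\ell-1} u_i b^i, \quad 0 \leq u_i < b/G.
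  \end{equation*}
  Write $x = x_* - 12Bz$. Then $z \in \Z_p$, $12z \in \Z$ and $|z| < B$. By
  \eqref{eq:taylor}, we have, in $\Z_p$,
  \begin{equation*}
    u \equiv r x_* z - 6 r B z^2 \pmod{B b^2}.
  \end{equation*}
  Since $b^2$ divides $u$ and $B$, while $r x_*$ is a unit, $b^2$ divides $z$. The
  quadratic term therefore drops out, and we may replace $x_*$ with $a$. Thus
  $12 u \equiv ra \cdot 12 z$ modulo $Bb^2$. Both sides are integers of size
  $O(Bb)$, so that in fact
  \begin{equation*}
    12 u = ra \cdot 12 z.
  \end{equation*}
  Now $R$ divides $a$ and is coprime to $12$, so it divides $u$. As $b \equiv 1$
  modulo $R$, it also divides $\sum u_i$. But
  \begin{equation*}
    0 \leq \sum u_i < \ell b / G \leq b / \ell < b/p \leq R.
  \end{equation*}
  Hence all $u_i$ vanish, and $z = 0$.
\end{proof}

We can now prove the case $j = 1$ of Theorem~\ref{thm:main}.

\begin{lemma}
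  \label{lem:one}Suppose that $p - 1 \in S^*(p,r,s)$, and let $c(m)$ be a periodic
  sequence of integers. Then $\xi_{r,s}(p^\lambda m - 1) \not\equiv c(m)$ modulo
  $p$ for an abundant set of $m$.
\end{lemma}

\begin{proof}
  Let $\alpha$ be an even period of $c$, and assume that $\ell > \alpha$. Call an
  index $n = p^\lambda m - 1$ \emph{good} if $\xi_{r,s}(n) \not\equiv c(m)$ modulo
  $p$. Write $\tilde\xi(n) = (-1)^n \xi_{r,s}(n)$.

  For $\eta \in \{0, \ldots, p-1\}^A$, define $\phi_\eta \colon \Z_p \to \F_p$ by
  \begin{equation*}
    \phi_\eta(v) = \mathbf{1}_V(v) \prod_{k \in A} \binom{\digit_k(v;p)}{\eta_k}.
  \end{equation*}
  Since $\binom{p-1}{\eta_k} \equiv (-1)^{\eta_k}$, we have
  $\phi_\eta(y_*) = \pm 1$. On $\{0, \ldots, p-1\}$, the indicator function of a
  point $f$ is $t \mapsto \sum_{i=f}^{p-1} (-1)^{i-f} \binom{i}{f} \binom{t}{i}$.
  By Lucas' theorem, it follows that
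  \begin{equation*}
    \phi_\eta(v) = \sum_{n \in N_\eta} \gamma_\eta(n) \binom{v}{n}
  \end{equation*}
  for some $\gamma_\eta(n) \in \F_p$. Here, $N_\eta$ is the set of $0 \leq n < P$
  with $\digit_k(n;p) = \eta_k$ for $k \in A$, and
  $\digit_k(n;p) \geq \digit_k(y_*;p)$ for all other $k$ with $p^k < P$. The sets
  $N_\eta$ are pairwise disjoint. Since $y_* \equiv y(a) \equiv -1$ modulo
  $p^\lambda$, all of their elements are congruent to $-1$ modulo $p^\lambda$.

  Let $1 \leq \tau < b^{\ell-2}$. The function
  \begin{equation*}
    \phi_{\eta,\tau}(v) = \phi_\eta(v) \binom{v}{P\tau}
    = \sum_{n \in N_\eta} \gamma_\eta(n) \binom{v}{n + P\tau}
  \end{equation*}
  has period $B^3$ and vanishes outside of $y(a) + B\Z_p$. We apply
  Lemma~\ref{lem:diff} to $\phi(v) = \phi_{\eta,\tau}(v + hB^2)$. By
  Lemma~\ref{lem:isolate}, only $x = x_*$ contributes to the sum. To expand the
  other side, note that $h$ and $h + ra$ lie between $0$ and $2h$, and that, for
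  integers $f \geq 0$,
  \begin{equation*}
    \binom{v + fB^2}{n} \equiv \sum_{i=0}^{f} \binom{f}{i} \binom{v}{n - iB^2} \pmod p,
  \end{equation*}
  because $(1+T)^{B^2} \equiv 1 + T^{B^2}$. With
  $\delta(i) = \binom{h}{i} - \binom{h+ra}{i}$, we obtain
  \begin{equation}
    \sum_{n \in N_\eta} \sum_{i=0}^{2h} \gamma_\eta(n) \, \delta(i) \,
    \tilde\xi(n + P\tau - iB^2)
    \equiv \pm a \binom{y_*}{P\tau} \pmod p. \label{eq:exact}
  \end{equation}
  Since $2h < b^2$, all indices on the left-hand side lie in $[0,B^3)$. They are
  all congruent to $-1$ modulo $p^\lambda$.

  Next, let $\mathcal{T}$ be the set of the $(b/G)^{\ell-3}$ integers
  \begin{equation*}
    \tau = \beta_{2\ell+2} + \sum_{i=1}^{\ell-3} \tau_i b^i, \qquad
    0 \leq \tau_i < b, \quad G \mid \tau_i.
  \end{equation*}
  For $\tau \in \mathcal{T}$, the bounds $\beta_i \geq b - G$ of
  Lemma~\ref{lem:digits} and Lucas' theorem show that $\binom{y_*}{P\tau}$ is not
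  divisible by $p$. In contrast, $\beta_{2\ell+2} + \alpha < b$, so the lowest
  base $b$ digit of $\tau + \alpha$ exceeds $\beta_{2\ell+2}$, and
  $\binom{y_*}{P(\tau+\alpha)}$ is divisible by $p$. The left-hand side of
  \eqref{eq:exact} therefore takes different values at $\tau$ and at
  $\tau + \alpha$.

  If $n' \equiv -1$ modulo $p^\lambda$, and neither $n'$ nor $n' + P\alpha$ is
  good, then $\tilde\xi(n') \equiv \tilde\xi(n' + P\alpha)$ modulo $p$. We
  conclude that, for every $\eta$ and every $\tau \in \mathcal{T}$, there is a
  good index
  \begin{equation*}
    n + P(\tau + \epsilon) - iB^2 < B^3
  \end{equation*}
  with $n \in N_\eta$, $0 \leq i \leq 2h$ and $\epsilon \in \{0,\alpha\}$. This
  index, together with $i$ and $\epsilon$, determines $n + P\tau$, and hence
  $\eta$ and $\tau$. The number of good indices below $B^3$ is thus at least
  \begin{equation*}
    \frac{(b/G)^{2\ell-5}}{4h+2} \geq \frac{B^2}{b^7 G^{2\ell}}
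    = B^2 \exp(-O(\ell \log \ell)).
  \end{equation*}

  Given a large $X$, choose $\ell$ maximal with $B^3 \leq X$. Increasing $\ell$ by
  one increases $\ell d$ by $O(\ell \log \ell)$, so that
  $B^2 \geq X^{2/3} \exp(-O(\ell \log \ell))$. Finally,
  $\log X \asymp \ell^2 \log \ell$ implies
  $\ell \log \ell \asymp \sqrt{\log X \log \log X}$. Distinct good indices below
  $B^3$ give distinct $m \leq X$, and the lemma follows.
\end{proof}

To pass from $j = 1$ to other values of $j$, we expand
$q^{j-1} = (1 - (1-q))^{j-1}$. This gives, for $N \geq j$,
\begin{equation}
  \xi_{r,s}(N - j) = \sum_{i=1}^{j} (-1)^{i-1} \binom{j-1}{i-1} \xi_{r,s+i-1}(N-1).
  \label{eq:shift}
\end{equation}
For $1 \leq i \leq p$, we have $p - 1 \in S^*(p,r,s+i-1)$ if and only if
$p - i \in S^*(p,r,s)$, and likewise for $S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $N = p^\lambda m$ in \eqref{eq:shift}. If $p - 1 \notin S^*(p,r,s)$, then
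  $p \geq 5$, and Lucas' theorem shows that $x \binom{y(x)}{N-1}$ is divisible by
  $p$ for all $x \in \Z_p$. By Lemma~\ref{lem:int}, so is $\xi_{r,s}(N-1)$; this is
  Garvan's congruence. Applying this fact with $s + i - 1$ in place of $s$, we see
  that only one term of \eqref{eq:shift} survives modulo $p$, namely the one with
  $p - i \in S^*(p,r,s)$. Its coefficient is a unit, because $i \leq j \leq p$.
  The theorem now follows from Lemma~\ref{lem:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fish}]
  For $p \geq 5$, we have $\digit_1(-1/24;p) = \lfloor p/24 \rfloor < p-1$, as
  noted in \cite{straub}. Hence $j = p - \max S^*(p,1,0)$ for every $p$, and
  Theorem~\ref{thm:main} applies. The statement on parity is the case $p = 2$,
  $c \in \{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  If $p - j \in S^*(p,r,s)$, then $p - j$ is the largest element of this set, and
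  Theorem~\ref{thm:main} shows that the congruence fails already modulo $p$.
  Otherwise, $p \geq 5$, the number $p - j = \max S(p,r,s)$ is the residue of
  $s - r/24$, and $\digit_1(s - r/24;p) = p-1$. This means that
  $s - r/24 \equiv -j$ modulo $p^2$, so that
  \begin{equation*}
    s' = \frac{s + j + r(p^2-1)/24}{p^2} - 1
  \end{equation*}
  is an integer. We claim that
  \begin{equation}
    \xi_{r,s}(p^2 m - j) \equiv (-1)^{j-1} \chi(p) \, p \, \xi_{r,s'}(m-1) \pmod{p^2}.
    \label{eq:self}
  \end{equation}
  This reflects the self-similarity of $F$ found in \cite{garvan} and used in
  \cite{straub}.

  Take $N = p^2 m$ in \eqref{eq:shift}. By Theorem~\ref{thm:straub}, the terms
  with $i < j$ vanish modulo $p^2$. We evaluate the last term by
  Lemma~\ref{lem:int}, with $y(x)$ replaced by $y(x) + j - 1$. If $p \nmid x$, then
  $y(x) + j$ is a unit, and
  \begin{equation*}
    \binom{y(x) + j - 1}{N-1} = \frac{N}{y(x) + j} \binom{y(x) + j}{N} \equiv 0 \pmod{p^2}.
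  \end{equation*}
  If $x = pz$, then $y(x) + j - 1 = p^2 y_1(z) + p^2 - 1$, where
  $y_1(z) = s' + r(z^2-1)/24$. By Lucas' theorem,
  \begin{equation*}
    x \binom{y(x) + j - 1}{N-1} \equiv p z \binom{y_1(z)}{m-1} \pmod{p^2}.
  \end{equation*}
  Since $N \equiv m$ modulo $2$, Lemmas~\ref{lem:mu}(d) and \ref{lem:int} give
  \eqref{eq:self}.

  Theorem~\ref{thm:main}, applied to the triple $(p,r,s')$ and the progression
  $pm - p + \max S^*(p,r,s')$, shows that $p \nmid \xi_{r,s'}(n)$ for an abundant
  set of $n$. By \eqref{eq:self}, this completes the proof.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:one} is not special to the character $\chi$. Let $K$ be even,
  and let $\psi \colon \Z \to \{0, \pm 1\}$ be a nonzero even function of period
  $K$ and mean zero, with $\psi(0) = 0$. Suppose that $(x^2 - x_1^2)/(2K)$ is an
  integer whenever $\psi(x) \neq 0$, and let $\xi_\psi(n)$ be the coefficients
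  which \cite{gkr} attaches to the partial theta series
  $\sum_{x \geq 0} x \psi(x) q^{(x^2 - x_1^2)/(2K)}$. These include the analogs of
  the Fishburn numbers for the torus knots $T(2,2k+1)$. If $p \nmid K$ and
  $x_1^2 - 2K$ is a nonzero square modulo $p$, then
  $p \nmid \xi_\psi(p^\lambda m - 1)$ for an abundant set of $m$.

  Indeed, Lemma~\ref{lem:mu}(a) and (b) hold for the measure attached to $\psi$,
  with $K$ in place of $12$. By \cite[Section~2]{gkr}, Lemma~\ref{lem:int} holds
  with $y(x) = (x^2 - x_1^2)/(2K)$ and without the factor $-1/2$. The proofs of
  Lemmas~\ref{lem:diff} to \ref{lem:one} then apply with $r = 1$, and with $K$ and
  $K/2$ in place of the coefficients $12$ and $6$. One chooses $x_0$ prime to $p$
  with $\psi(x_0) \neq 0$, and one takes $d$ coprime to $K \varphi(K)$, which
  makes $R$ coprime to $K$.
\end{remark}

\section{Conclusion}

We have shown that, for every triple $(p,r,s)$, the first congruence beyond
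Straub's range fails for at least $X^{2/3 - o(1)}$ values $m \leq X$. We expect
that it fails for a positive proportion of all $m$ and that, for instance,
$\xi(n)$ is odd half of the time. We have not been able to prove this. Our
argument needs the shift in Lemma~\ref{lem:diff} to be independent of $x$, and it
needs the quadratic term in Lemma~\ref{lem:isolate} to drop out. These two
requirements together use up a third of the digits.

Two further questions are not answered by this method. It does not treat a
progression $p^\lambda m - j$ to which two or more elements of $S^*(p,r,s)$
contribute. Nor does it show that, for $j \leq J(p,r,s)$, the power $p^\lambda$ in
\eqref{eq:straub} is exact for an abundant set of $m$. In both cases, several
residue classes of $x$ enter at once, and we can choose a small representative
$a$ for only one of them. It would be interesting to obtain the exponent $2/3$
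there as well.

\end{document}
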